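# On the Price of Myopia in Contextual Bandits: Greedy Either Fails or Dominates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bayesian greedy policy in linear contextual bandits and show that every context distribution falls into one of two classes. In the first, greedy has linear regret under some two-point prior, although logarithmic regret is attainable. In the second, greedy is within a constant factor of the optimal policy for every prior and every horizon. A spanning condition separates the classes. We bound the factor by $O(\kappa\log(3d))$, where $\kappa$ measures the diversity of the contexts and $d$ is their dimension, and we show that this order is tight. The previous guarantee of this kind required Gaussian perturbations and batched updates, and its factor grew with the horizon. We also give extensions to finite and smooth models with general feedback.

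## 1 Introduction

The *greedy policy* always takes the action that looks best given the current data. It describes a platform that never experiments, and also a sequence of short-lived agents who share their experience. Greedy can settle on an inferior action forever. Previous studies have found, however, that variation in the available actions can substitute for exploration (Kannan et al., 2018; Bastani et al., 2021; Kim and Oh, 2024).

Most of these studies bound the growth rate of regret. A rate does not tell us how much exploration would gain on a given instance. Raghavan et al. (2023) addressed this stronger question. When contexts have Gaussian perturbations of size $\rho$, they showed that a *batched* greedy policy matches the Bayesian regret of every policy, for every prior, up to a factor $\mathrm{polylog}(d,T)/\rho^2$ and a small additive term. Here $T$ is the horizon. They describe batching as essential to their analysis.

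Three questions remain. Does the ordinary greedy policy, which updates in every round, have such a guarantee? Must the factor grow with the horizon? For which context distributions does the guarantee hold?

This paper answers all three. We call a context distribution *diverse* if, under every linear ranking of the actions, the top-ranked action is not confined to a hyperplane through the origin. Without diversity, greedy has linear regret for some prior (Theorem 1). With diversity, for every prior and every $T$,

$$
\mathrm{Reg}^{\mathrm G}(T)\le 16Y\cdot \mathrm{Reg}^*\big(\lceil T/(4Y)\rceil\big),\qquad Y=\lceil 4\kappa\log(3d)\rceil ,
$$

where $\mathrm{Reg}^*$ is the optimal Bayesian regret and $\kappa$ depends only on the context distribution (Theorem 2). Hence, if greedy has sublinear regret for all priors, it is automatically optimal up to a constant for all priors.

The order $\kappa\log d$ cannot be improved (Theorem 3). Under Gaussian perturbations, with the dimension and the number of actions fixed, the factor is $O(1/\rho^2)$, and this is also tight (Theorem 4).

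The phenomenon extends beyond linear rewards and Gaussian noise. A similar dichotomy holds for finite model classes with arbitrary feedback (Theorem 5). Constant-factor optimality also holds in smooth identifiable models, such as logistic bandits (Theorem 6).

## 2 Related Literature

**Greedy Policies with Diverse Contexts.** Kannan et al. (2018) prove $\tilde O(\sqrt T)$ regret under Gaussian perturbations. Bastani et al. (2021) prove logarithmic regret for two arms under covariate diversity and a margin condition. Kim and Oh (2024) ask how to characterize the distributions under which greedy is efficient, and they give a broad sufficient condition. These papers study least-squares greedy. We give a necessary and sufficient condition for Bayesian greedy.

**Comparison with the Optimal Policy.** The closest work is Raghavan et al. (2023), from which we take the idea of simulating a competitor with the data collected by greedy. Their simulation is exact, which requires the design within a batch to be independent of the noise in that batch. We instead bound the density of a simulated signal by twice the target density. This is possible under full adaptivity and loses nothing additively. Singhvi et al. (2026) show that greedy is optimal to first order under an isotropic Gaussian prior when the horizon is proportional to a large dimension. Our results hold for all priors, dimensions, and horizons.

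**Learning Failures.** Beliefs that perpetuate themselves have been studied since Rothschild (1974). Banihashem et al. (2023) quantify such failures for myopic agents. Slivkins et al. (2025) characterize when frequentist greedy has sublinear regret for finite reward structures. Our failure constructions are Bayesian counterparts of their "decoys." The new point is that the absence of failure forces constant-factor optimality, uniformly over priors.

**Inference from Adaptive Data.** Our weights are a variant of the decorrelation weights of Deshpande et al. (2018). We use them in an estimating equation, as Ying et al. (2023) do. We control the resulting product of random contractions through its Schatten moments, in the spirit of Huang et al. (2022).

## 3 Model

**Basic Setting.** A parameter $\theta\in\mathbb R^d$ is drawn from a known prior with $\mathbb E\|\theta\|<\infty$. In each round $t=1,2,\dots$, a *menu* $M_t$ of $K$ vectors in $\mathbb R^d$, called arms, is drawn from a distribution $P$. The decision maker sees the menu, picks $x_t\in M_t$, and observes

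$$y_t=\theta^\top x_t+\epsilon_t,\qquad \epsilon_t\sim\mathcal N(0,1).$$

The parameter, the menus, and the noise terms are mutually independent. Arms within a menu may be arbitrarily dependent. We assume that

$$L^2:=\mathbb E\max_{x\in M}\|x\|^2<\infty$$

and that no nonzero vector is almost surely orthogonal to all arms. The latter is without loss of generality, since we can pass to a subspace. Models with a separate parameter for each arm are covered by stacking the parameters.

The *history* $h_t$ lists the menus, choices, and rewards of the first $t$ rounds. A *policy* chooses $x_t$ from $h_{t-1}$ and $M_t$, possibly at random.

**The Greedy Policy.** By an *order* we mean a total order on $\mathbb R^d$ that is invariant under translation and positive scaling. By repeated use of the separating hyperplane theorem, every order is lexicographic. That is, there is an orthonormal basis $u_1,\dots,u_d$ such that $x\succ x'$ exactly when the first nonzero number among the $u_k^\top(x-x')$ is positive. We call $u_1$ the *leading vector*, and we write $x^\succ$ for the top arm of a random menu.

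The *greedy policy* maximizes $\mathbb E[\theta\mid h_{t-1}]^\top x$ over $x\in M_t$ and breaks ties by a fixed order. Thus, it picks the top arm under an order that is determined by $h_{t-1}$.

**Regret.** For a policy $A$, let

$$\mathrm{reg}^A(t):=\mathbb E\Big[\max_{x\in M_t}\theta^\top x-\theta^\top x_t\Big],\qquad \mathrm{Reg}^A(T):=\sum_{t=1}^T\mathrm{reg}^A(t).$$

We write $\mathrm G$ for greedy and set $\mathrm{Reg}^*(T):=\inf_A\mathrm{Reg}^A(T)$. The competitor may know $P$, the prior, and $T$.

**Definition 1** (Price of Myopia). The *price of myopia* of $P$ is the supremum of $\mathrm{Reg}^{\mathrm G}(T)/\mathrm{Reg}^*(T)$ over all priors, tie-breaking orders, and horizons, with $0/0=1$.

## 4 The Dichotomy

This section determines when the price of myopia is finite and how large it can be.

### 4.1 Diverse Menus

**Definition 2** (Diversity). The distribution $P$ is *diverse* if $\mathbb P(v^\top x^\succ\neq0)>0$ for every order $\succ$ and every $v\ne0$. Its *diversity coefficient* $\kappa$ is given by

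$$\frac1\kappa:=\inf_{\succ}\ \inf_{\|v\|=1}\ \mathbb E\left[\frac{(v^\top x^\succ)^2}{L^2+\|x^\succ\|^2}\right].$$

Lemma 1 in Appendix A shows that $P$ is diverse if and only if $\kappa<\infty$. The definition requires no density, symmetry, or margin.

### 4.2 Linear Regret without Diversity

**Theorem 1** (Failure without Diversity). Suppose that $P$ is not diverse. Then there are a two-point prior, a tie-breaking order, and a constant $c>0$ such that

$$\mathrm{Reg}^{\mathrm G}(T)=cT\quad\text{and}\quad \mathrm{Reg}^*(T)=O(\log T).$$

**Proof.** See Appendix B.1.

The prior is uncertain only in a direction that greedy never observes, so the posterior never moves. The tie-breaking order is irrelevant when distinct arms are almost surely untied under the prior mean.

### 4.3 Constant-Factor Optimality with Diversity

**Theorem 2** (Dominance with Diversity). Suppose that $P$ is diverse, and let $Y=\lceil4\kappa\log(3d)\rceil$. Then, for every prior, every tie-breaking order, and every $T\ge1$,

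$$\mathrm{Reg}^{\mathrm G}(T)\le16Y\cdot\mathrm{Reg}^*\big(\lceil T/(4Y)\rceil\big)\le 16Y\cdot\mathrm{Reg}^*(T).$$

**Proof.** See Appendix B.2.

Theorems 1 and 2 show that three properties are equivalent: (i) $P$ is diverse, (ii) greedy has sublinear regret for all priors and tie-breaking orders, and (iii) the price of myopia is finite.

To prove Theorem 2, we compare both policies with a passive observer who sees $\theta$ plus Gaussian noise. No policy learns much faster than this observer. The difficulty is to show that greedy learns nearly as fast. A confidence bound does not suffice, because under an arbitrary prior the optimal regret can be far smaller than any additive error.

We therefore turn greedy's history into a signal whose error is an exactly Gaussian vector times a matrix close to the identity. After we add more noise, its density is at most twice a Gaussian density, for every $\theta$. Since regret is nonnegative, this costs only a factor of two. When the construction fails, we act on the prior. The failure probability is small uniformly in $\theta$, so this cost is multiplicative as well.

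*Remark 1.* Geometric discounting is a mixture of finite horizons. Hence greedy is also within the factor $16Y$ of the optimal discounted regret, however patient the planner is.

*Remark 2.* Consider two arms $(X,0)$ and $(0,X)$ with a shared context $X$ that puts no mass on any hyperplane through the origin. Then $P$ is diverse exactly when every half-space through the origin has positive probability. This is the covariate diversity condition of Bastani et al. (2021), which is therefore necessary for property (ii).

### 4.4 Tightness of the Factor

**Theorem 3** (Matching Lower Bound). For every $d\ge2$ and $\kappa\ge4d$, there is a distribution of three-arm menus in $\mathbb R^d$ with diversity coefficient $\kappa$ whose price of myopia is at least $\kappa\log d/156$.

**Proof.** See Appendix B.3.

In the construction, only the sum of $d-1$ coordinates matters. A competitor can measure this sum directly. Greedy must wait until each coordinate has appeared by chance, which is a coupon collector's problem. Theorem 3 concerns the worst distribution with a given $\kappa$, and a particular distribution may have a smaller price.

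## 5 Perturbed Contexts

This section applies Theorem 2 to Gaussian perturbations.

**Assumption 1** (Gaussian Perturbations). The arms are $\mu_i+\xi_i$ for $i=1,\dots,K$. Conditional on the means $(\mu_i)$ and a $K\times K$ matrix $\Gamma$, the perturbations $(\xi_i)$ are centered and jointly Gaussian, with

$$\mathrm{Cov}(\xi_i,\xi_j)=\Gamma_{ij}I_d,\qquad \Gamma_{ii}\ge\max\{\rho^2,\Gamma_{ij}\}\quad\text{for all }i,j,$$

where $\rho>0$.

The assumption allows any correlation between perturbations of equal size. It also covers the construction of Raghavan et al. (2023), in which subsets of arms share independent shocks.

**Theorem 4** (Price of Myopia under Perturbations).

(a) Under Assumption 1, $\kappa\le640\,(1+\sqrt{2\log K})^2L^2/\rho^2$. In particular, if $\|\mu_i\|\le1$ and $\Gamma_{ii}=\rho^2\le1/d$ for all $i$, the price of myopia is

$$O\big(\log(3d)\log^2(2K)/\rho^2\big).$$

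(b) For all sufficiently small $\rho$, there is an instance with $d=2$, $K=3$, unit means, and independent perturbations of size $\rho$ whose price of myopia is $\Omega(1/\rho^2)$.

**Proof.** See Appendix B.4.

Thus, the batches, the dependence on $T$, and the additive term in the Bayesian guarantee of Raghavan et al. (2023) can all be removed. The factor $1/\rho^2$ cannot.

## 6 General Feedback

We now modify the model. In each round, the decision maker chooses a decision $\pi$, suffers a loss $\ell(\theta,\pi)\in[0,1]$, and observes an outcome with density $p_\theta(\cdot\mid\pi)$. For each $\pi$, these densities have a common support. Regret is the expected total loss. Greedy minimizes the posterior expected loss, and we assume that a measurable minimizer exists.

In a contextual bandit, $\pi$ is a rule for selecting an arm, and the outcome consists of the menu and the reward. In episodic reinforcement learning, $\pi$ is a plan for one episode, and the outcome is a trajectory.

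### 6.1 Finite Models

**Assumption 2** (Finite Model). The sets of parameters, decisions, and outcomes are finite. Each $\theta$ has exactly one decision $\pi_\theta$ with zero loss.

**Definition 3** (Trap). A *trap* is a prior $\nu$ and a decision $\pi$ such that (i) $\pi$ minimizes the expected loss under $\nu$, (ii) this loss is positive, and (iii) $p_\theta(\cdot\mid\pi)$ is the same for all $\theta$ in the support of $\nu$.

**Theorem 5** (Dichotomy for Finite Models). Suppose Assumption 2. If there is a trap, then greedy has linear regret for some prior and some tie-breaking rule. Otherwise, there is a constant $C$, depending only on the model, such that $\mathrm{Reg}^{\mathrm G}(T)\le C\,\mathrm{Reg}^*(T)$ for all priors, tie-breaking rules, and horizons.

**Proof.** See Appendix B.5.

### 6.2 Smooth Models

**Assumption 3** (Smooth Identifiable Model). The parameter set $\Theta\subset\mathbb R^d$ is compact and convex. The densities are defined on a neighborhood of $\Theta$. There, $\log p_\theta$ is twice continuously differentiable in $\theta$, and its gradient and Hessian have norm at most one. For some $\chi\ge1$, all $\pi$, and all $\theta,\theta'\in\Theta$,

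$$\int\sqrt{p_\theta(\cdot\mid\pi)\,p_{\theta'}(\cdot\mid\pi)}\le\exp\big(-\|\theta-\theta'\|^2/\chi\big).$$

Any uniform bound on the two derivatives reduces to this case by rescaling $\theta$.

**Theorem 6** (Dominance in Smooth Models). Suppose Assumption 3. There is an integer $Y=O(d\chi\log(2d\chi))$ such that, for every prior on $\Theta$ and every $T$,

$$\mathrm{Reg}^{\mathrm G}(T)\le15Y\cdot\mathrm{Reg}^*(\lceil T/Y\rceil).$$

**Proof.** See Appendix B.6.

The loss need not be smooth or even continuous. For example, consider logistic rewards with bounded arms, each of which puts no mass on any hyperplane through the origin. One minus the integral in Assumption 3 is at least a constant times $\mathbb E\min_{x\in M}((\theta-\theta')^\top x)^2$. By compactness of the unit sphere, this is at least a constant times $\|\theta-\theta'\|^2$. Hence Theorem 6 applies.

## 7 Conclusion

We have characterized the context distributions for which exploration can improve on the Bayesian greedy policy by at most a constant factor. They are exactly the distributions for which greedy never has linear regret, and the worst-case factor has order $\kappa\log d$.

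Our analysis uses a correctly specified prior and identically distributed menus. It does not cover least-squares greedy or adversarial menus. When the distribution is not diverse, it also does not classify the individual priors under which greedy succeeds.

## Appendix A: Lemmas

**Lemma 1** (Compactness of Orders). The infimum in Definition 2 is attained. Consequently, $P$ is diverse if and only if $\kappa<\infty$.

**Proof.** We claim that every sequence of orders has a subsequence along which, for each $x$, the comparison of $x$ with $0$ is eventually constant. We use induction on the dimension, the case of dimension zero being trivial. Pass to a subsequence whose leading vectors converge to $u$. This settles every $x$ with $u^\top x\neq0$. Then apply the induction hypothesis to the restrictions of the orders to $u^\perp$. The limiting relation is again an order.

Now take a minimizing sequence $(\succ_n,v_n)$. Along a subsequence, $v_n\to v$ and $\succ_n$ converges to an order $\succ$ in the sense above. For each menu, $x^{\succ_n}=x^\succ$ for all large $n$. The integrand lies in $[0,1]$, so bounded convergence completes the proof. ∎

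**Lemma 2** (Lieb and Thirring, 1976). For positive semidefinite matrices $B,S$ and an integer $p\ge1$,

$$\operatorname{tr}\big[(BSB)^p\big]\le\operatorname{tr}\big[B^{2p}S^p\big].$$

The next lemma is the standard device of padding a martingale until its quadratic variation is deterministic.

**Lemma 3** (Gaussian Padding). Suppose that $w_t\in\mathbb R^d$ is determined before $\epsilon_t$ is drawn and that $V:=\sum_{t\le n}w_tw_t^\top\preceq\sigma^2I$ almost surely. Let $\zeta\sim\mathcal N(0,I)$ be independent of everything else. Then

$$U:=\sum_{t\le n}w_t\epsilon_t+(\sigma^2I-V)^{1/2}\zeta\sim\mathcal N(0,\sigma^2I).$$

**Proof.** For $a\in\mathbb R^d$, integrating out $\zeta$ gives

$$\mathbb E e^{ia^\top U}=e^{-\sigma^2\|a\|^2/2}\ \mathbb E\prod_{t\le n}\exp\Big(ia^\top w_t\epsilon_t+\tfrac12(a^\top w_t)^2\Big).$$

The partial products form a bounded martingale with mean one. ∎

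The following lemma absorbs a small error that may depend arbitrarily on the Gaussian term.

**Lemma 4** (Density Domination). Let $U\sim\mathcal N(0,\sigma^2I_d)$ and $\delta=1/(2d)$. Let $e$ be a random vector with $\|e\|\le\delta\|U\|$ on an event $\mathcal E$. Let $\zeta'\sim\mathcal N(0,I_d)$ be independent of $(U,e,\mathcal E)$. Then, for every measurable $f\ge0$,

$$\mathbb E\big[\mathbf 1_{\mathcal E}\,f(U+e+\sigma\zeta')\big]\le2\,\mathbb Ef(W),\qquad W\sim\mathcal N\Big(0,\frac{2\sigma^2}{1-\delta}I_d\Big).$$

**Proof.** On $\mathcal E$, for every $z$,

$$\|z-U-e\|^2\ge\|z-U\|^2-2\delta\|z-U\|\|U\|\ge(1-\delta)\|z-U\|^2-\delta\|U\|^2.$$

Hence the density of $U+e+\sigma\zeta'$ restricted to $\mathcal E$, evaluated at $z$, is at most

$$\int(2\pi\sigma^2)^{-d}\exp\Big(-\frac{(1-\delta)(\|z-u\|^2+\|u\|^2)}{2\sigma^2}\Big)\,du .$$

This is $(1-\delta)^{-d}$ times the convolution of two $\mathcal N(0,\sigma^2I/(1-\delta))$ densities. Finally, $(1-\delta)^d\ge1-d\delta=1/2$. ∎

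## Appendix B: Proofs

### B.0 Common Notation

A *selection rule* $\pi$ maps each menu to one of its arms. In the linear model, its loss is

$$\ell(\theta,\pi):=\mathbb E_M\Big[\max_{x\in M}\theta^\top x-\theta^\top\pi(M)\Big]\ge0.$$

A policy determines a selection rule $\pi_t$ from $h_{t-1}$ and its own randomization. Since $M_t$ is independent of the past and of $\theta$, we have $\mathrm{reg}^A(t)=\mathbb E\,\ell(\theta,\pi_t)$.

Greedy minimizes the posterior expected loss. Therefore, in every model of this paper,

$$\mathrm{reg}^{\mathrm G}(t+1)\le\mathbb E\,\ell(\theta,\pi)\tag{1}$$

whenever $\pi$ is a function of greedy's history $h_t$ and independent randomization. In particular, $\mathrm{reg}^{\mathrm G}(t)$ is nonincreasing in $t$. We write $\mathbb P_\theta$ and $\mathbb E_\theta$ for conditioning on $\theta$.

### B.1 Proof of Theorem 1

Take an order $\succ$ with leading vector $u$, and $v\neq0$, such that $v^\top x^\succ=0$ almost surely. Let the prior be uniform on $\{u+bv,\ u-bv\}$, and break ties by $\succ$.

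The prior mean is $u$, so greedy picks $x^\succ$. The reward then has the same law under both parameters. By induction, the posterior equals the prior in every round. The regret per round is a constant

$$c\ge\tfrac12\,\mathbb E\Big[\max_{x\in M}\big(u^\top x+b|v^\top x|\big)-u^\top x^\succ\Big].$$

Let $D:=\max_{x\in M}|v^\top x|$. Since $\mathbb P(D>0)>0$, we have $c>0$ for large $b$.

A competitor maximizes $|v^\top x|$ for $n$ rounds and then acts optimally for the more likely parameter. By the Bhattacharyya bound, it errs with probability at most $(\mathbb Ee^{-b^2D^2/2})^n$. For some $n=O(\log T)$, this is at most $1/T$. Its regret is then $O(\log T)$. ∎

### B.2 Proof of Theorem 2

For $s>0$, let $r(s)$ be the smallest expected loss of a selection rule chosen after observing a signal $Z\sim\mathcal N(\theta,I/s)$. We call $s$ the *precision*. The minimum is attained by maximizing $\mathbb E[\theta\mid Z]^\top x$. Let $r(0)$ be the smallest expected loss without a signal. Then $r$ is nonincreasing and $\mathrm{reg}^{\mathrm G}(1)=r(0)$.

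**Lemma 5** (Lower Bound for Every Policy). For every policy $A$ and every $n\ge0$,

$$\mathrm{reg}^A(n+1)\ge\tfrac12\,r(2nL^2).$$

**Proof.** The case $n=0$ is immediate. Otherwise, condition on $M_1,\dots,M_n$, and let $L_t=\max_{x\in M_t}\|x\|$. Give an observer conditionally independent signals $Z_t\sim\mathcal N(\theta,I/L_t^2)$, omitting the rounds with $L_t=0$.

The observer can generate the reward of any $x\in M_t$ by adding independent $\mathcal N(0,1-\|x\|^2/L_t^2)$ noise to $x^\top Z_t$. It can therefore simulate the first $n$ rounds of $A$ exactly.

The precision-weighted average of the $Z_t$ is sufficient for $\theta$ and has precision $\sum_tL_t^2$. Thus, $\mathrm{reg}^A(n+1)\ge\mathbb E\,r(\sum_tL_t^2)$. By Markov's inequality, $\sum_tL_t^2\le2nL^2$ with probability at least $1/2$. ∎

**Lemma 6** (Upper Bound for Greedy). For every integer $p\ge1$,

$$\mathrm{reg}^{\mathrm G}(pY+1)\le2\,r(pL^2/2)+3^{-p}\,r(0).$$

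**Proof.** Let $n=pY$. From the arms chosen by greedy, define $R_0=I$ and

$$X_t=\frac{x_tx_t^\top}{L^2+\|x_t\|^2},\qquad w_t=\frac{R_{t-1}x_t}{p(L^2+\|x_t\|^2)},\qquad R_t=R_{t-1}-w_tx_t^\top=R_{t-1}\Big(I-\frac{X_t}p\Big).$$

The vector $w_t$ is determined before $\epsilon_t$ is drawn. By telescoping,

$$\sum_{t\le n}w_ty_t=(I-R_n)\theta+\sum_{t\le n}w_t\epsilon_t.\tag{2}$$

*Step 1: The weights are small.* Substituting $R_{t-1}x_t=p(L^2+\|x_t\|^2)w_t$ gives

$$R_{t-1}R_{t-1}^\top-R_tR_t^\top=\big(2p(L^2+\|x_t\|^2)-\|x_t\|^2\big)\,w_tw_t^\top\succeq2pL^2\,w_tw_t^\top .$$

Summing over $t$, we obtain $V:=\sum_{t\le n}w_tw_t^\top\preceq\sigma^2I$, where $\sigma^2:=1/(2pL^2)$.

*Step 2: The residual is small.* Let $S_t=R_t^\top R_t$ and $B_t=I-X_t/p$, so that $S_t=B_tS_{t-1}B_t$. For $a\in[0,1]$,

$$(1-a/p)^{2p}\le e^{-2a}\le1-\tfrac45a .$$

Since $0\preceq X_t\preceq I$, this gives $B_t^{2p}\preceq I-\frac45X_t$. By Lemma 2,

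$$\operatorname{tr}S_t^p\le\operatorname{tr}\big[(I-\tfrac45X_t)S_{t-1}^p\big].$$

Greedy's order in round $t$ is determined by $h_{t-1}$, and $M_t$ is independent of $(\theta,h_{t-1})$. Hence $\mathbb E_\theta[X_t\mid h_{t-1}]\succeq I/\kappa$. By iteration,

$$\mathbb E_\theta\operatorname{tr}S_n^p\le d\,e^{-4n/(5\kappa)}\le d\,(3d)^{-3p}.$$

Let $\mathcal E=\{\|R_n\|\le1/(3d)\}$, where the norm is the operator norm. Since $\|R_n\|^{2p}\le\operatorname{tr}S_n^p$, Markov's inequality yields

$$\mathbb P_\theta(\mathcal E^c)\le d\,(3d)^{-p}\le3^{-p}\qquad\text{for every }\theta.\tag{3}$$

*Step 3: A simulated signal.* Draw independent standard normal vectors $\zeta$ and $\zeta'$. On $\mathcal E$, set

$$\tilde Z:=(I-R_n)^{-1}\Big(\sum_{t\le n}w_ty_t+(\sigma^2I-V)^{1/2}\zeta\Big)+\sigma\zeta'.$$

This is a function of $h_n$ and independent randomization. By (2), Step 1, and Lemma 3,

$$\tilde Z=\theta+U+e+\sigma\zeta',\qquad e:=\big((I-R_n)^{-1}-I\big)U,$$

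where $U\sim\mathcal N(0,\sigma^2I)$ under $\mathbb P_\theta$. We set $e=0$ outside $\mathcal E$. On $\mathcal E$,

$$\|e\|\le\frac{\|U\|}{3d-1}\le\frac{\|U\|}{2d}.$$

*Step 4: Comparison of losses.* Let $s=(1-\frac1{2d})/(2\sigma^2)$, so that $s\ge pL^2/2$. Let $\pi_z$ be the optimal rule after a signal of precision $s$ takes the value $z$. Let $\pi^0$ be the optimal rule without a signal.

Consider the rule $\pi$ that equals $\pi_{\tilde Z}$ on $\mathcal E$ and $\pi^0$ otherwise. Fix $\theta$, and apply Lemma 4 with $f(z)=\ell(\theta,\pi_{\theta+z})$. Together with (3), it gives

$$\mathbb E_\theta\,\ell(\theta,\pi)\le2\,\mathbb E_{Z\sim\mathcal N(\theta,I/s)}\,\ell(\theta,\pi_Z)+3^{-p}\,\ell(\theta,\pi^0).$$

Integrating over the prior gives $\mathbb E\,\ell(\theta,\pi)\le2r(s)+3^{-p}r(0)$. The lemma follows from (1) and the monotonicity of $r$. ∎

*Proof of Theorem 2, continued.* Let $N=\lceil T/Y\rceil$. We use the monotonicity of $\mathrm{reg}^{\mathrm G}$, Lemma 6, and $\sum_{p\ge1}3^{-p}=1/2$ to obtain

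$$\mathrm{Reg}^{\mathrm G}(T)\le Y\sum_{p=0}^{N-1}\mathrm{reg}^{\mathrm G}(pY+1)\le2Y\sum_{p=0}^{N-1}r(pL^2/2).$$

For $n=\lfloor p/4\rfloor$ and any policy $A$, Lemma 5 gives

$$r(pL^2/2)\le r(2nL^2)\le2\,\mathrm{reg}^A(n+1).$$

Each $n$ arises from at most four values of $p$, and $n+1\le\lceil N/4\rceil=\lceil T/(4Y)\rceil$. Hence $\mathrm{Reg}^{\mathrm G}(T)\le16Y\,\mathrm{Reg}^A(\lceil T/(4Y)\rceil)$. Taking the infimum over $A$ completes the proof. ∎

### B.3 Proof of Theorem 3

*The instance.* Let $e_0,\dots,e_{d-1}$ be the standard basis. Put $q=(e_1+\dots+e_{d-1})/\sqrt{d-1}$ and $a=2/\kappa$. For each $j=0,\dots,d-1$, the menu is $(e_j,e_j,e_j)$ with probability $a$. With the remaining probability, which is at least $1/2$, it is the *choice menu* $(e_0,q,-q)$.

Here $L=1$, and the expectation in Definition 2 is always at least $a/2$. Equality holds for leading vector $e_0$ and $v=e_1$. Thus, the diversity coefficient is $\kappa$.

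Let $\theta=\frac12e_0+\omega q+\tau g$. The sign $\omega$ is uniform on $\{-1,1\}$, and $g$ is an independent standard Gaussian vector in $\{e_0,q\}^\perp$. The arms of the choice menu have values $1/2$, $\omega$, and $-\omega$. Set $T=\lceil(\kappa/4)\log d\rceil$.

*The competitor.* On choice menus, the competitor plays $q$ or $-q$. Each such round yields an observation with law $\mathcal N(\omega,1)$, and the competitor follows the sign of the sum of these observations. On the $k$th choice menu, it errs with probability at most $\frac12e^{-(k-1)/2}$, and an error costs $2$. Hence $\mathrm{Reg}^*(T)\le(1-e^{-1/2})^{-1}<3$.

*Greedy.* Let $N$ count the indices $j\ge1$ whose menu $(e_j,e_j,e_j)$ is absent from the first $T-1$ rounds. Each is absent with probability

$$(1-a)^{T-1}\ge e^{-2a(T-1)}\ge1/d,$$

so $\mathbb EN\ge1/2$. Since $1-2a\le(1-a)^2$, we also have $\mathbb EN^2\le\mathbb EN+(\mathbb EN)^2$. The second moment method gives $\mathbb P(N>0)\ge1/3$.

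Fix a sequence of menus with $N>0$, and let $J\subsetneq\{1,\dots,d-1\}$ be the set of indices that appear. Consider the passive policy that plays $e_0$ on every choice menu. Its history depends on $\theta$ only through $(\theta_j)_{j\in J}$.

Given $\omega$, this vector is Gaussian. Its mean does not depend on $\tau$, and its covariance $\tau^2(I-\mathbf{11}^\top/(d-1))$ is nonsingular because $|J|<d-1$. Hence the total variation distance between its laws under $\omega=\pm1$ tends to zero as $\tau\to\infty$.

That distance bounds $\mathbb E\,|\mathbb E[\omega\mid h_t]|$ for each $t<T$. So, with probability tending to one, $|\mathbb E[\omega\mid h_t]|<1/2$ for all $t<T$. On this event, greedy coincides with the passive policy, and it loses $1/2$ if round $T$ has a choice menu.

There are finitely many sequences of menus, so $\mathrm{reg}^{\mathrm G}(T)\ge\frac13\cdot\frac12\cdot\frac12-o(1)$ as $\tau\to\infty$. For large $\tau$, monotonicity gives $\mathrm{Reg}^{\mathrm G}(T)\ge T/13\ge\kappa\log d/52$. ∎

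### B.4 Proof of Theorem 4

*Part (a).* We adapt the argument for the density of a Gaussian maximum in Chernozhukov et al. (2015). Let $\phi$ and $\Phi^c$ denote the standard normal density and upper tail.

Condition on $(\mu_i)$ and $\Gamma$. Fix an order with leading vector $u$. Fix also a unit vector $v=\alpha u+v'$ with $v'\perp u$.

Consider any two arms. Either their scores under $u$ are almost surely different, or their perturbations coincide and their comparison is deterministic. We rank identical arms by index. The winning index is then almost surely a function of $(u^\top\xi_j)_j$, and this vector is independent of $(v'^\top\xi_j)_j$.

Fix an arm $i$ that wins with probability $p_i>0$, and let $Z=u^\top\xi_i/\sqrt{\Gamma_{ii}}$. By Gaussian regression,

$$u^\top(\xi_i-\xi_j)=\frac{\Gamma_{ii}-\Gamma_{ij}}{\sqrt{\Gamma_{ii}}}\,Z+W_j,$$

where $(W_j)_j$ is independent of $Z$. The coefficients are nonnegative, so $H(z):=\mathbb P(i\text{ wins}\mid Z=z)$ is nondecreasing. It follows that $H(z)\le p_i/\Phi^c(z)$.

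Put $z_i=\sqrt{2\log(1/p_i)}$. For $z\ge z_i$, we have $\phi(z)H(z)\le\phi(z_i)\le p_i$. The hazard rate $\phi/\Phi^c$ is increasing and is at most $1+z$ at each $z\ge0$, which handles $z\le z_i$. Therefore,

$$\phi(z)H(z)\le p_i(1+z_i)\qquad\text{for all }z.$$

When $i$ wins, $v^\top x^\succ=v^\top\mu_i+\alpha\sqrt{\Gamma_{ii}}\,Z+v'^\top\xi_i$. If $|\alpha|\ge1/\sqrt2$, we condition on the last term and use the preceding bound. Otherwise, $\|v'\|\ge1/\sqrt2$, and we use the Gaussian density of the last term. In both cases, the density of $v^\top x^\succ$ restricted to this event is at most $\sqrt2\,p_i(1+z_i)/\rho$.

Jensen's inequality gives $\sum_ip_iz_i\le\sqrt{2\log K}$. So the density of $v^\top x^\succ$ is at most

$$b:=\sqrt2\,(1+\sqrt{2\log K})/\rho,$$

and this remains true without the conditioning.

Consequently, $\mathbb P(|v^\top x^\succ|<1/(4b))\le1/2$. Markov's inequality gives $\mathbb P(\|x^\succ\|^2>4L^2)\le1/4$. Thus,

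$$\frac1\kappa\ge\frac14\cdot\frac1{16b^2}\cdot\frac1{5L^2},$$

which is the stated bound.

For the special case, the identity $\mathbb E\exp(\|\xi_i\|^2/(4\rho^2))=2^{d/2}$ implies $\mathbb E\max_i\|\xi_i\|^2\le\rho^2(4\log K+2d)$. Hence $L^2\le6+8\log K$, and Theorem 2 applies.

*Part (b).* Let the means be $(e_0,e_1,-e_1)$. Let $\theta=\frac12e_0+\omega e_1$ with $\omega$ uniform on $\{-1,1\}$, and set $T=\lfloor1/(64\rho^2)\rfloor$.

The competitor plays the second or third arm by the sign rule of Appendix B.3, ignoring the perturbations. Its observations of $\omega$ are Gaussian with variance at most $2$, so it errs in round $t$ with probability at most $\frac12e^{-(t-1)/4}$. The expected value of the best arm is at most $1+e^{-\Omega(1/\rho^2)}$. Hence $\mathrm{Reg}^*(T)\le5$ for small $\rho$.

Now consider the passive policy that always plays the first arm. The Kullback–Leibler divergence between its histories under $\omega=\pm1$ is $2\rho^2T\le1/32$. Pinsker's inequality gives $\mathbb E\,|\mathbb E[\omega\mid h_T]|\le1/8$. By Doob's inequality, $|\mathbb E[\omega\mid h_t]|<1/4$ for all $t\le T$ with probability at least $1/2$.

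All $3T$ perturbations have norm at most $1/10$ with probability at least $1-3Te^{-1/(200\rho^2)}$, which exceeds $3/4$ for small $\rho$. With probability at least $1/4$, both events hold.

In that case, the first arm always has posterior value above $0.44$, and the other arms have posterior value below $0.31$. So greedy coincides with the passive policy and loses at least $1/4$ in every round. Thus, $\mathrm{Reg}^{\mathrm G}(T)\ge T/16$. ∎

### B.5 Proof of Theorem 5

At a trap, greedy may play $\pi$ forever, because the posterior never changes. This gives linear regret.

Suppose that there is no trap. Let $N$ be the number of parameters and $\Delta$ the smallest positive loss. If no loss is positive, there is nothing to prove. Let $\nu_t$ be the posterior before round $t$, with $\nu_1=\nu$. Constants below depend only on the model.

*Step 1: Mistakes are informative.* Let $[\theta]_\pi$ be the set of parameters with the same outcome law as $\theta$ under $\pi$. We claim that there is $c>0$ with the following property: if $\pi\neq\pi_\theta$ is greedy for a belief, then that belief puts mass at least $c$ outside $[\theta]_\pi$.

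Otherwise, by compactness, some $\pi\ne\pi_\theta$ is greedy for a belief supported on $[\theta]_\pi$. Its expected loss must be zero, since there is no trap. Every other decision then has expected loss at least $\Delta$. Moving a little mass to $\theta$ produces a trap, which is a contradiction.

*Step 2: Few mistakes are made.* Fix $\theta$ with $\nu(\theta)>0$, and let

$$W_t=\sum_{\theta'}\sqrt{\nu_t(\theta')/\nu_t(\theta)}\ \ge1.$$

Under $\mathbb P_\theta$, one round multiplies the conditional mean of the $\theta'$ term by $\sum_o\sqrt{p_\theta(o\mid\pi_t)p_{\theta'}(o\mid\pi_t)}$. This factor is at most one. It is at most $1-\gamma$, for a constant $\gamma>0$, when $\theta'\notin[\theta]_{\pi_t}$.

By Step 1, the latter terms make up at least a fraction $c/\sqrt N$ of $W_t$ whenever $\pi_t\neq\pi_\theta$. Jensen's inequality gives

$$\mathbb E_\theta[\log W_{t+1}\mid h_{t-1}]\le\log W_t-\frac{\gamma c}{\sqrt N}\,\mathbf 1\{\pi_t\ne\pi_\theta\}.$$

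Since $W_1\le\sqrt{N/\nu(\theta)}$, the expected total loss under $\theta$ is at most $C_1\log(N/\nu(\theta))$. In particular, the Bayesian regret is at most $C_2:=2C_1\log N$ for every prior and horizon.

*Step 3: Upper bound.* Let $\theta_1$ be a mode of $\nu$. Let $\Theta'=\{\theta:\pi_\theta\ne\pi_{\theta_1}\}$ and $\eta=\nu(\Theta')$. We may assume $\eta>0$, since otherwise greedy has zero regret.

By Step 2 and concavity, the parameters in $\Theta'$ contribute at most $C_1\eta\log(N^2/\eta)$ to the regret. The other parameters incur no loss while $\nu_t(\Theta')<\Delta/2$, because greedy then plays $\pi_{\theta_1}$. By Doob's inequality, this threshold is reached with probability at most $2\eta/\Delta$. The expected regret after that time is at most $C_2$.

Moreover, $\mathrm{reg}^{\mathrm G}(t)\le\eta$ by (1). Hence

$$\mathrm{Reg}^{\mathrm G}(T)\le C_3\,\eta\min\{T,\,1+\log(1/\eta)\}.$$

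*Step 4: Lower bound.* Choose $\theta_2\in\Theta'$ with $\nu(\theta_2)\ge\eta/N$, and let $\beta\ge2$ bound all one-round likelihood ratios. Every decision loses at least $\Delta$ under $\theta_1$ or under $\theta_2$. Since $\nu(\theta_1)\ge1/N$, every policy satisfies

$$\mathrm{reg}^A(t)\ge\Delta\sum_{h_{t-1}}\min_{k=1,2}\nu(\theta_k)\,\mathbb P_{\theta_k}(h_{t-1})\ge\frac\Delta N\min\{\beta^{-(t-1)},\eta\}.$$

Summing over $t$ gives

$$\mathrm{Reg}^*(T)\ge\frac{\Delta\eta}N\min\{T,\,1+\lfloor\log_\beta(1/\eta)\rfloor\}.$$

This matches Step 3 up to a constant. ∎

### B.6 Proof of Theorem 6

Write $\Lambda_h(z)$ for the log-likelihood of the parameter $z$ given a history $h$. Under $\mathbb P_z$, the score $\nabla\Lambda_h(z)$ is a martingale whose increments have norm at most one.

*Step 1: An estimator from greedy's data.* We use a discretization argument in the style of Le Cam (1973). Let $h$ be greedy's history of length $t$. Let $\hat\theta$ maximize $\Lambda_h$ over a maximal $t^{-1/2}$-separated subset of $\Theta$.

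Fix $\theta$, and let $\theta_0$ be a point of this subset within distance $t^{-1/2}$ of $\theta$. Taylor's theorem gives

$$\Lambda_h(\theta)-\Lambda_h(\theta_0)\le\nabla\Lambda_h(\theta)^\top(\theta-\theta_0)+\tfrac12 .$$

By Hoeffding's lemma, $\mathbb E_\theta e^{(\Lambda_h(\theta)-\Lambda_h(\theta_0))/2}\le e^{3/8}$. Applying Assumption 3 round by round gives $\mathbb E_\theta e^{(\Lambda_h(z)-\Lambda_h(\theta))/2}\le e^{-t\|z-\theta\|^2/\chi}$. By the Cauchy–Schwarz inequality,

$$\mathbb P_\theta(\hat\theta=z)\le\mathbb E_\theta e^{(\Lambda_h(z)-\Lambda_h(\theta_0))/4}\le2e^{-t\|z-\theta\|^2/(2\chi)}.$$

At most $(2k+1)^d$ points of the subset lie within distance $kt^{-1/2}$ of $\theta$. Hence

$$\mathbb E_\theta e^{t\|\hat\theta-\theta\|^2/(4\chi)}\le2\sum_{k\ge1}(2k+1)^de^{-(k-1)^2/(4\chi)}\le e^D$$

for some $D\ge1$ with $D=O(d\log(2d\chi))$. Set $Y=\lceil4\chi D\rceil$ and $t=nY$, where $n\ge1$. Jensen's inequality yields

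$$\mathbb E_\theta e^{n\|\hat\theta-\theta\|^2}\le e.\tag{4}$$

*Step 2: Simulating the competitor.* It suffices to consider a deterministic policy $A$. Given $\hat\theta=z$, draw an artificial history $h'$ of $n$ rounds of $A$ under the parameter $z$, conditioned on $\|\nabla\Lambda_{h'}(z)\|^2\le2n$. By Markov's inequality, the conditioning event has probability at least $1/2$. On this event,

$$\Lambda_{h'}(z)-\Lambda_{h'}(\theta)\le\sqrt{2n}\,\|z-\theta\|+\tfrac n2\|z-\theta\|^2\le1+n\|z-\theta\|^2 .$$

Thus, given $\theta$ and $z$, the law of $h'$ has density at most $2e^{1+n\|z-\theta\|^2}$ relative to the true law of $A$'s history under $\theta$. By (4), averaging over $z$ leaves a density of at most $2e^2<15$.

Apply (1) to the decision that $A$ takes after $h'$. This gives

$$\mathrm{reg}^{\mathrm G}(nY+1)\le15\,\mathrm{reg}^A(n+1).$$

The same inequality holds for $n=0$ directly from (1). Summing over $n<\lceil T/Y\rceil$ and using the monotonicity of $\mathrm{reg}^{\mathrm G}$ completes the proof. ∎
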